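\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\orn}{\operatorname{or}}
\newcommand{\hb}{\mathrm H_{\mathrm b}}
\newcommand{\hcb}{\mathrm H_{\mathrm{cb}}}
\newcommand{\kgb}{\kappa_G^{\mathrm b}}
\newcommand{\ksb}{\kappa_\Sigma^{\mathrm b}}
\newcommand{\fg}{\mathfrak g}
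\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Weakly maximal representations]{On weakly maximal representations\\
and the homogeneous K\"ahler cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Ben Simon, Burger, Hartnick,
Iozzi and Wienhard for weakly maximal representations of surface groups.
It uses a single continuous cocycle, whose exponential is an eigenvalue of a
matrix depending polynomially on its arguments, and needs no boundary maps.
It also sharpens the rationality theorem: the Toledo invariant of a weakly
maximal representation is an integer multiple of the Euler characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be the fundamental group of a compact connected oriented surface
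$\Sigma$ with $\chi(\Sigma)<0$, whose boundary may be empty. Let $G$ be a Lie
group of Hermitian type, that is, a connected semisimple Lie group with finite
center and no compact factors whose symmetric space is Hermitian. The
representations $\Gamma\to G$ with maximal Toledo invariant are injective and
discrete, and their Zariski closures are of tube type \cite{BIW10}. Ben Simon,
Burger, Hartnick, Iozzi and Wienhard \cite{BBHIW} found that much of this
survives under a weaker extremality condition. The purpose of this paper is to
give a simpler proof of their theorem.

\subsection{The Structure Theorem}
Normalize the metric on each irreducible factor of the symmetric space to have
minimal holomorphic sectional curvature $-1$, and let $\kgb\in\hcb^2(G,\RR)$ be
the bounded K\"ahler class. The Toledo invariant $\T(\rho)$ of
$\rho:\Gamma\to G$ is the value of
$\rho^*(\kgb)\in\hb^2(\Gamma,\RR)\cong\hb^2(\Sigma,\partial\Sigma,\RR)$ on the
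relative fundamental class \cite[\S1.1]{BIW10}. It satisfies
\begin{equation}\label{eq:mw}
|\T(\rho)|\le 2\|\rho^*(\kgb)\|\,|\chi(\Sigma)|\le\rk(G)\,|\chi(\Sigma)|\,.
\end{equation}

\begin{defi}[\cite{Wie,BBHIW}]
We call $\rho$ \emph{weakly maximal} if
$\T(\rho)=2\|\rho^*(\kgb)\|\,|\chi(\Sigma)|$.
\end{defi}

The \emph{K\"ahler radical} $\Rad(L)$ of a closed subgroup $L<G$ is the largest
normal subgroup of $L$ on which $\kgb$ vanishes. Its existence is part of
Lemma~\ref{lem:radical}.

\begin{thm}\label{thm:main}
Let $\rho:\Gamma\to G$ be weakly maximal.
\begin{enumerate}
\item The number $\T(\rho)/|\chi(\Sigma)|$ belongs to $\{0,1,\dots,\rk(G)\}$.
\item If $\T(\rho)\ne0$, then $\rho$ is injective with discrete image.
\item Suppose that $\T(\rho)\neq0$ and that $G=\mathbf G(\RR)^\circ$ for a
connected semisimple algebraic group $\mathbf G$ over $\RR$. Let $\mathbf L$ be
the Zariski closure of $\rho(\Gamma)$, and put $L=\mathbf L(\RR)\cap G$ and
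$H=L/\Rad(L)$. Then:
\begin{enumerate}
\item the adjoint representation of $H$ is faithful, and
$H^\circ=L^\circ/\Rad(L^\circ)$ is a direct product of adjoint simple groups of
Hermitian type, all of tube type;
\item the composition $\Gamma\to L\to H$ is injective with discrete image.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
This contains Theorems 1.3, 1.5, 1.6 and 7.2 of \cite{BBHIW}. There, (1) appears
in the form $\T(\rho)\in\ell_G^{-1}|\chi(\Sigma)|\,\ZZ$, with an integer
$\ell_G$ built from the semisimple subgroups of $G$. As far as we know, the fact
that one can take $\ell_G=1$ is new. It is optimal, see \S\ref{sec:last}.
\end{rem}

\subsection{Comparison with Earlier Proofs}
In \cite{BBHIW} the assertions are proved one from another. A study of integral
bounded classes controls the denominators of the class induced on $H$. A
measurable boundary map into the Shilov boundary, the generalized Maslov cocycle
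and the Hermitian triple product \cite{BIW07} then give tube type. Tube type
gives rationality, and rationality gives discreteness. Boundary maps are also
the tool in Wienhard's earlier treatment of Zariski dense representations of
closed surface groups \cite[Chapter~8]{Wie}. The companion paper \cite{BBHIW2}
obtains discreteness from \cite{BBHIW}.

We use none of this machinery. Weak maximality says that the continuous
\emph{homogeneous} cocycle $c$ representing $\kgb$ pulls back to $\lambda$ times
a cocycle on $\Gamma$ with values $0,\pm1$. Discreteness follows because
finitely many test elements detect every nontrivial element of $\Gamma$. For the
rest we observe that $e^{2\pi ic(g,h)}$ is an eigenvalue of a matrix $M(g,h)$
that is polynomial in $(g,h)$. Letting $n=0$ in an identity for $M(g^n,h^n)$,
$n\geq1$, gives $\lambda\in\ZZ$. Zariski density then makes $c$ constant on an
open set, and this forces tube type.

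Several ingredients are not ours. The starting point, Proposition~\ref{prop:char},
is due to Wienhard \cite{Wie} and Burger, Iozzi and Wienhard \cite{BIW14}; see
also Calegari \cite{Cal}. Homogeneous cocycles go back to Matsumoto \cite{Mat}
and Bouarich \cite{Bou}. Rotation numbers are computed from eigenvalues by Barge
and Ghys \cite{BG} for symplectic groups, and from elliptic parts in
\cite[Theorem~11]{BIW10} in general. The idea of playing the continuity of a
quasimorphism against the discreteness of its values occurs in \cite{Cal} and
\cite[\S4]{BBHIW}. The K\"ahler radical comes from \cite[\S5]{BBHIW}; compare
the kernel of a quasimorphism in \cite{BH}. No result of \cite{BBHIW} is used
below.

\section{The Homogeneous K\"ahler Cocycle}\label{sec:cocycle}
In this section we recall the cocycle $c$ and show that its exponential is an
eigenvalue.

\subsection{Quasimorphisms on Semisimple Groups}\label{subsec:qm}
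A homogeneous quasimorphism is invariant under conjugation, is additive on
commuting elements, and is zero if it is bounded.

Let $S$ be a simply connected semisimple Lie group with Cartan decomposition
$\fs=\fk\oplus\fp$, $S=K\exp\fp$, and let $\varphi:S\to\RR$ be a continuous
homogeneous quasimorphism. We shall use three standard facts.
\begin{enumerate}
\item[(a)] $\varphi|_K$ is a homomorphism, since $K$ is the direct product of a
vector group and a compact group.
\item[(b)] $\varphi(\exp X)=0$ for $X\in\fp$, since on a maximal abelian
subspace of $\fp$ the function $\varphi\circ\exp$ is linear and invariant under
the Weyl group.
\item[(c)] The conjugates of the elements
\begin{equation}\label{eq:standard}
k\exp X\qquad(k\in K,\ X\in\fp,\ \Ad(k)X=X)
\end{equation}
are dense in $S$. Indeed, by the real Jordan decomposition they include every
$g$ for which $\Ad g$ is semisimple.
\end{enumerate}

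\subsection{The Cocycle}
A bounded inhomogeneous $2$-cocycle is \emph{homogeneous} if it vanishes on all
pairs $(g^m,g^n)$ with $m,n\in\ZZ$. If such a cocycle is the coboundary of a
bounded function $b$, then $b(g^n)=nb(g)$, so $b=0$. Hence \emph{a bounded class
contains at most one homogeneous cocycle}.

By \cite[Theorem~11 and \S7]{BIW10}, the universal covering $\wt G$ carries a
continuous homogeneous quasimorphism $f$ such that
\begin{equation}\label{eq:c}
c(g,h):=f(\tilde g\tilde h)-f(\tilde g)-f(\tilde h)\qquad(g,h\in G)
\end{equation}
represents $\kgb$. The choice of lifts $\tilde g,\tilde h$ does not matter,
because the kernel of $\wt G\to G$ is central. The cocycle $c$ is continuous,
homogeneous and invariant under conjugation. For $G=\PU(1,1)$ and a suitable
identification $\partial\DD=\RR/\ZZ$, the function $f$ is the translation number
$\tau(g)=\lim_n(g^n(x)-x)/n$.

\subsection{The Cocycle as an Eigenvalue}
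Let $\mathbf A$ be the adjoint algebraic group with Lie algebra $\fg_\CC$.

\begin{prop}\label{prop:eigen}
There is a morphism of varieties $M:\mathbf A\times\mathbf A\to\mathrm{GL}_N(\CC)$
with $M(e,e)=\mathrm{Id}$ such that, for all $g,h\in G$, the number
$e^{2\pi ic(g,h)}$ is an eigenvalue of $M(g,h):=M(\Ad g,\Ad h)$.
\end{prop}

\begin{proof}
We use \S\ref{subsec:qm} with $S=\wt G$. Let $\ft\subset\fk$ be a Cartan
subalgebra of $\fg$, and define a linear form $\omega$ on $\ft_\CC$ by
$\omega(Y)=i\pi f(\exp Y)$ for $Y\in\ft$. On coroots,
$\omega(\alpha^\vee)=\pi f(\exp i\alpha^\vee)$.

We claim that $\omega$ is an integral weight. Order the roots compatibly with
the complex structure, and let $\alpha$ be a simple root. If $\alpha$ is
compact, then $\exp i\alpha^\vee$ lies in a homomorphic image of $\SU(2)$, so
$\omega(\alpha^\vee)=0$. If $\alpha$ is noncompact, then it is long, and its
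subalgebra $\mathfrak{su}(1,1)$ defines a factor of a maximal polydisk
\cite{Wol}. This is a holomorphic totally geodesic disk of curvature $-1$, so
$f$ pulls back to $\tau$ on the universal covering of $\SU(1,1)$. As
$\exp(it\alpha^\vee)$ rotates the disk through the angle $\pm2t$, we get
$f(\exp it\alpha^\vee)=\pm t/\pi$ and $\omega(\alpha^\vee)=\pm1$. This proves
the claim. Thus $\omega$ is a weight of a finite dimensional irreducible complex
representation $V$ of $\wt G$.

Let $g=k\exp X$ be as in \eqref{eq:standard}, so that $f(g)=f(k)$. Since $k$ is
conjugate into $\exp\ft$, it has the eigenvalue $e^{i\pi f(k)}$ on $V$. Since
$\exp X$ commutes with $k$ and has positive eigenvalues, $g$ has an eigenvalue
$\mu\in\RR_{>0}\,e^{i\pi f(g)}$. So in the representation $\sigma$ on
$V\otimes\overline V^{*}$,
\[
\mu/\bar\mu=e^{2\pi if(g)}\ \text{ is an eigenvalue of }\sigma(g)\,.
\]
By (c) and continuity, $e^{2\pi if(g)}$ is an eigenvalue of $\sigma(g)$ for
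every $g\in\wt G$.

Now $\sigma$ comes from a rational representation of the simply connected
covering of $\mathbf A$, whose center acts by scalars because $V$ and
$\overline V^{*}$ are irreducible. Therefore
\[
M(g,h):=\sigma(gh)\otimes\sigma(g)^{-1}\otimes\sigma(h)^{-1}
\]
descends to $\mathbf A\times\mathbf A$. By \eqref{eq:c} it has the required
eigenvalue.
\end{proof}

\section{Weak Maximality as an Identity of Cocycles}
Fix a complete hyperbolic structure of finite area on the interior of $\Sigma$,
compatible with the orientation, and so view $\Gamma$ as a torsion-free lattice
in $\PU(1,1)$. Let $\ksb$ and $c_\Sigma$ be the restrictions to $\Gamma$ of the
bounded K\"ahler class of $\PU(1,1)$ and of its homogeneous cocycle. The
following is \cite[Corollary~4.15]{BIW14} written in terms of cocycles. We
include the short argument.

\begin{prop}\label{prop:char}
A representation $\rho:\Gamma\to G$ is weakly maximal if and only if there is
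$\lambda\ge0$ such that
\begin{equation}\label{eq:main}
c(\rho(\gamma),\rho(\delta))=\lambda\,c_\Sigma(\gamma,\delta)
\qquad\text{for all }\gamma,\delta\in\Gamma\,.
\end{equation}
In that case $\lambda=\T(\rho)/|\chi(\Sigma)|$.
\end{prop}

\begin{proof}
We quote two general facts. First, $\hb^2(\Gamma,\RR)$ is isometrically
isomorphic to the space of $\Gamma$-invariant alternating $L^\infty$ cocycles on
$(\partial\DD)^3$ \cite{BM}, and $\ksb$ corresponds to $\frac12\orn$, where
$\orn$ is the orientation cocycle. Second, if $a$ corresponds to $\rho^*(\kgb)$
and $m$ is the invariant probability measure, then almost everywhere
\[
\int_{\Gamma\backslash\PU(1,1)}a(gx,gy,gz)\,dm(g)
=\frac{\T(\rho)}{2|\chi(\Sigma)|}\,\orn(x,y,z)
\]
by \cite[Theorem~4.9 and Proposition~4.13]{BIW14}. Thus $\rho$ is weakly maximal
exactly when this average equals $\|a\|_\infty$ on positively oriented triples,
that is, when $a=\|a\|_\infty\orn$. This means that $\rho^*(\kgb)=\lambda\ksb$
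for some $\lambda\geq0$, and the formula gives the value of $\lambda$. Both
sides of \eqref{eq:main} are homogeneous cocycles, so they are equal if and only
if their classes are.
\end{proof}

Each $\gamma\in\Gamma$ fixes a point of $\partial\DD=\RR/\ZZ$, and hence has a
unique lift $\tilde\gamma:\RR\to\RR$ with a fixed point. This lift has
translation number $0$ and moves every point by less than $1$, and
$\tilde\gamma^n$ is the corresponding lift of $\gamma^n$. Since $\gamma\delta$
also fixes a point of the circle, it follows that
\begin{equation}\label{eq:values}
c_\Sigma(\gamma,\delta)=\tau(\tilde\gamma\tilde\delta)\in\{-1,0,1\}\,.
\end{equation}

\section{Injectivity and Discreteness}
In this section we prove Theorem~\ref{thm:main}(2), in a form that will also
apply to the quotient $H$. It rests on the following property of $c_\Sigma$.

\begin{lemma}\label{lem:test}
There is a finite set $F\subset\Gamma$ with the following property. For every
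$\gamma\ne e$ there are $\delta\in F$ and $s\in\{\pm1\}$ such that
$c_\Sigma(\gamma^n,\delta^n)=s$ for all $n\ge1$.
\end{lemma}

\begin{proof}
As $\Gamma$ is discrete, there is $\varepsilon\in(0,1)$ such that for every
$\gamma\ne e$ the lift $\tilde\gamma$ moves some point by at least
$\varepsilon$.

Let $y\in\RR$. The pairs of fixed points of hyperbolic elements of a lattice are
dense in $(\partial\DD)^2$. So some $\eta\in\Gamma$ has a lift $\tilde\eta$ with
a repelling point $r$ and an attracting point $a$ satisfying
$y<r<a<y+\varepsilon$. Then $\tilde\eta^n(y)\to a-1$, and for large $n$ the
element $\delta=\eta^{-n}$ satisfies
\begin{equation}\label{eq:delta}
\tilde\delta^{-1}(y)<y-1+\varepsilon\,.
\end{equation}
This condition is open and periodic in $y$. By compactness there is a finite set
$F$ containing, for every $y$, a solution $\delta$ of \eqref{eq:delta}. By
symmetry we may assume that it also contains a solution of
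$\tilde\delta^{-1}(y)>y+1-\varepsilon$.

Let $\gamma\ne e$, and suppose that $\tilde\gamma(y)\ge y+\varepsilon$ for some
$y$. Choose $\delta\in F$ satisfying \eqref{eq:delta} and put
$x=\tilde\delta^{-1}(y)$, so that $x<y$. Monotonicity gives, for all $n\ge1$,
\[
\tilde\gamma^n\tilde\delta^n(x)\ \ge\ \tilde\gamma^n(y)\ \ge\ y+\varepsilon\ >\ x+1\,.
\]
Hence $\tau(\tilde\gamma^n\tilde\delta^n)\ge1$, and
$c_\Sigma(\gamma^n,\delta^n)=1$ by \eqref{eq:values}. The case
$\tilde\gamma(y)\le y-\varepsilon$ is symmetric and gives $s=-1$.
\end{proof}

\begin{prop}\label{prop:discrete}
Let $Q$ be a topological group and $b:Q\times Q\to\RR$ a continuous function
with $b(e,\cdot)=0$. Let $\xi:\Gamma\to Q$ be a homomorphism such that
$b\circ(\xi\times\xi)=\lambda c_\Sigma$ for some $\lambda>0$. Then $\xi$ is
injective with discrete image.
\end{prop}

\begin{proof}
The set $\{q\in Q:\ |b(q,\xi(\delta))|<\lambda\text{ for all }\delta\in F\}$ is
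an open neighborhood of $e$. By Lemma~\ref{lem:test} it contains no
$\xi(\gamma)$ with $\gamma\ne e$.
\end{proof}

Taking $Q=G$ and $b=c$ proves Theorem~\ref{thm:main}(2).

\section{Integrality of the Toledo Invariant}
We now combine Lemma~\ref{lem:test} with Proposition~\ref{prop:eigen}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Fix any $\gamma\neq e$, take $\delta$ and $s$ from Lemma~\ref{lem:test}, and put
$u=(\Ad\rho(\gamma),\Ad\rho(\delta))\in\mathbf A\times\mathbf A$. By
\eqref{eq:main} and Proposition~\ref{prop:eigen}, the regular function
$\det(M-e^{2\pi is\lambda}\,\mathrm{Id})$ vanishes at $u^n$ for all $n\ge1$. So
it vanishes on the Zariski closure $C$ of $\{u^n:n\ge1\}$.

The descending chain of closed sets $C\supset uC\supset u^2C\supset\cdots$
stabilizes. Hence $uC=C$, and since $u\in C$ we get $(e,e)\in C$. Thus
$e^{2\pi is\lambda}$ is an eigenvalue of $M(e,e)=\mathrm{Id}$, and
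$\lambda\in\ZZ$. The bound $\lambda\le\rk(G)$ is \eqref{eq:mw}.
\end{proof}

\section{The K\"ahler Radical}
In this section we identify the K\"ahler radical with the kernel of $c$.

\begin{lemma}\label{lem:radical}
Let $L<G$ be a closed subgroup and
\[
R=\{r\in L:\ c(r,x)=0\text{ for all }x\in L\}\,.
\]
Then $R$ is a closed normal subgroup of $L$, and $c$ descends to a continuous
homogeneous cocycle $\bar c$ on $L/R$. A normal subgroup $N$ of $L$ satisfies
$\kgb|_N=0$ if and only if $N\subset R$. In particular $R=\Rad(L)$.
\end{lemma}

\begin{proof}
Write $\wt L,\wt R,\wt N$ for the preimages in $\wt G$. Then $\wt R$ consists of
the $r\in\wt L$ with $f(rx)=f(r)+f(x)$ for all $x\in\wt L$. These elements form
a closed subgroup, which is normal because $f$ is invariant under conjugation.
For $r\in\wt R$ and $x,y\in\wt L$ we have $f(xry)=f(ryx)=f(r)+f(xy)$. So by
\eqref{eq:c} the cocycle $c$ descends to $L/R$.

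By uniqueness of homogeneous cocycles, $\kgb|_N=0$ means that $c$ vanishes on
$N\times N$. This holds if $N\subset R$. Conversely, if it holds then $f$ is a
homomorphism on $\wt N$. For $r\in\wt N$ and $x\in\wt L$, the element $(rx)^n$
is a product of $n$ conjugates of $r$, followed by $x^n$. Hence
$nf(rx)=nf(r)+nf(x)+O(1)$ as $n\to\infty$, and $r\in\wt R$.
\end{proof}

\begin{cor}\label{cor:quotient}
Suppose that $L$ has finitely many components, and let $H=L/\Rad(L)$. Then
$H^\circ=L^\circ/\Rad(L^\circ)$ is a direct product of adjoint simple groups,
and $\bar c$ vanishes identically on none of them. Moreover the adjoint
representation of $H$ is faithful.
\end{cor}

\begin{proof}
Since $c$ is invariant under conjugation, $\Rad(L^\circ)$ is normal in $L$. The
lemma gives $\Rad(L^\circ)=\Rad(L)\cap L^\circ$, and this identifies $H^\circ$.
The lemma also shows that neither $H$ nor $H^\circ$ has a nontrivial normal
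subgroup on which $\bar c$ vanishes.

Abelian groups and finite groups have trivial bounded cohomology, so the
homogeneous cocycle $\bar c$ vanishes on all such subgroups. Hence $H^\circ$ has
no nontrivial abelian normal subgroup, and is semisimple with trivial center.
The centralizer of $H^\circ$ in $H$ is then a finite normal subgroup, so it is
trivial.
\end{proof}

\section{Structure of the Zariski Closure}
It remains to detect tube type. We use the following criterion.

\begin{lemma}\label{lem:tube}
Let $S$ be a simply connected Lie group with simple Lie algebra $\fs$. Suppose
that $S$ carries a nonzero continuous homogeneous quasimorphism $\varphi$ which
is constant on a nonempty open set. Then $\fs$ is of Hermitian type and of tube
type.
\end{lemma}

\begin{proof}
We keep the notation of \S\ref{subsec:qm}, and write
$\langle\cdot,\cdot\rangle$ for the negative of the Killing form. As $\varphi$
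is unbounded on $S=K\exp\fp$, facts (a) and (b) show that $S$ is noncompact and
that $\varphi|_K$ is a nonzero homomorphism. So $\varphi(\exp Y)=\langle Z,Y\rangle$
for $Y\in\fk$, where $Z\in\fk$ is nonzero and fixed by $\Ad K$. Hence $\fs$ is
of Hermitian type. After rescaling $\varphi$, we may assume that $\ad Z$ is the
complex structure on $\fp$.

By (c), $\varphi$ is constant near some $g=k\exp X$ as in \eqref{eq:standard}.
Let $\fk_X$ be the centralizer of $X$ in $\fk$, and let $Y$ be the orthogonal
projection of $Z$ to $\fk_X$. Since $\Ad(k)$ fixes $Z$ and preserves $\fk_X$, it
fixes $Y$. Thus $\exp tY$ commutes with $g$, and
\[
\varphi(g\exp tY)=\varphi(g)+t\langle Z,Y\rangle=\varphi(g)+t\langle Y,Y\rangle\,.
\]
The left side is constant for small $t$. So $Y=0$, that is, $Z\perp\fk_X$.

By the polydisk theorem \cite{Wol}, $X$ lies in the Lie algebra
$\fd\cong\mathfrak{su}(1,1)^r$ of a maximal polydisk through the base point. Let
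$Z_0\in\fd\cap\fk$ induce the complex structure of this polydisk. Then $Z-Z_0$
centralizes $\fd\cap\fp$, and hence all of $\fd$. So $Z-Z_0$ lies in $\fk_X$ and
is orthogonal to $[\fd,\fd]=\fd$. It is therefore orthogonal to both $Z$ and
$Z_0$, and $Z=Z_0$. By Kor\'anyi and Wolf \cite{KW}, the equality $Z=Z_0$ holds
if and only if $\fs$ is of tube type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Assertion (b) is Proposition~\ref{prop:discrete} with $Q=H$ and $b=\bar c$. The
group $L$ has finitely many components, so Corollary~\ref{cor:quotient} applies.
For (a) we only have to show that the simple factors of $H^\circ$ are Hermitian
and of tube type.

We first claim that \emph{$c$ is constant on a nonempty open subset of
$L^\circ\times L^\circ$.} The group $\Delta=\rho(\Gamma)\cap L^\circ$ has finite
index in $\rho(\Gamma)$, so its Zariski closure contains $L^\circ$. Choose
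$(g,h)\in\Delta\times\Delta$ for which the algebraic multiplicity $m$ of $1$ as
an eigenvalue of $M(g,h)$ is minimal. Having multiplicity at least $m$ is a
Zariski closed condition, so it holds throughout $L^\circ\times L^\circ$.

Take a closed disk $D\subset\CC$ centered at $1$ that contains no other
eigenvalue of $M(g,h)$. At points of $L^\circ\times L^\circ$ near $(g,h)$, the
matrix $M$ has exactly $m$ eigenvalues in $D$, counted with multiplicity, and so
they all equal $1$. Now $e^{2\pi ic}$ is continuous and is everywhere an
eigenvalue of $M$. It equals $1$ at $(g,h)$, by \eqref{eq:main},
\eqref{eq:values} and part (1). Hence it equals $1$ near $(g,h)$, and the claim
follows.

Let $S=S_1\times\dots\times S_n$ be the universal covering of $H^\circ$, written
as a product of simple factors. By Levi's theorem the projection
$\operatorname{Lie}(L)\to\operatorname{Lie}(H)$ has a section, which integrates
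to a homomorphism $j:S\to\wt G$. Put $\varphi=f\circ j$. This is a continuous
homogeneous quasimorphism, and $\varphi(xy)-\varphi(x)-\varphi(y)$ is the
pullback of $\bar c$ to $S$. As $L^\circ\to H^\circ$ is open, the claim provides
$p,q\in S$ and $C\in\RR$ such that
\[
\varphi(xy)=\varphi(x)+\varphi(y)+C\qquad\text{for $(x,y)$ near $(p,q)$}\,.
\]
For $u,v$ near $e$, we apply this to $(puv)q=(pu)(vq)$ and obtain
\[
\varphi(puv)-\varphi(pu)=\varphi(vq)-\varphi(q)\,.
\]
The right side does not depend on $u$. So $\psi(u):=\varphi(pu)-\varphi(p)$
satisfies $\psi(uv)=\psi(u)+\psi(v)$ near $e$. A continuous local homomorphism
from a semisimple group to $\RR$ vanishes near $e$. Hence $\varphi$ is constant
near $p$.

Since the factors commute, $\varphi(x_1,\dots,x_n)=\sum_i\varphi(x_i)$. Each
$\varphi|_{S_i}$ is therefore constant on a nonempty open set, and it is nonzero
by Corollary~\ref{cor:quotient}. Lemma~\ref{lem:tube} completes the proof.
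\end{proof}

\section{Closedness and Examples}\label{sec:last}
The closedness results of \cite[\S8]{BBHIW} also follow. For fixed $\lambda$,
the identity \eqref{eq:main} is a closed condition on $\rho$, and only the
values $\lambda=0,\dots,\rk(G)$ occur. This gives:

\begin{cor}
The weakly maximal representations form a closed subset of
$\operatorname{Hom}(\Gamma,G)$, and so do those with nonzero Toledo invariant.
\end{cor}

If $G$ is linear, then every value allowed by Theorem~\ref{thm:main}(1) is
attained, by examples of the kind in \cite[\S9]{BBHIW}. Lift the hyperbolic
structure to $\SU(1,1)$, and map $\SU(1,1)$ diagonally into $k$ of the $\rk(G)$
factors of a maximal polydisk. The resulting representation satisfies
$\rho^*(\kgb)=k\,\ksb$, so it is weakly maximal with
$\T(\rho)=k\,|\chi(\Sigma)|$.

\end{document}
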